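\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bq}{\mathbf q}
\newcommand{\one}{\mathbf 1}
\newcommand{\OPT}{\mathrm{OPT}}

\title{An optimal approximation algorithm for $p$-mean welfare\\ with submodular valuations and $p$ near $1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $p$-mean welfare interpolates between Nash Social Welfare ($p\to0$) and utilitarian welfare ($p=1$). For monotone submodular valuations given by value queries, we obtain an $(\frac{e}{e-1}+\epsilon)$-approximation for every $p\in[0.98,1]$. This factor is optimal. We also obtain a $(5.4+\epsilon)$-approximation for every $p\in(0,1]$.
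\end{abstract}

\section{Introduction}

We study a family of allocation problems that connects Nash Social Welfare to classical welfare maximization.

\paragraph{$p$-Mean Welfare.}
There are $m$ indivisible items, $n$ agents with valuations $v_i:2^{[m]}\to\RR_+$, and an exponent $p\in(0,1]$. The goal is to find disjoint bundles $S_1,\dots,S_n$ maximizing
$$ M_p(S_1,\dots,S_n)=\Big(\frac1n\sum_{i=1}^n v_i(S_i)^p\Big)^{1/p}. $$
For $p=1$ this is the average value. Every $p<1$ penalizes inequality, and the limit $p\to0$ is Nash Social Welfare (NSW). The problem contains its weighted version, since a weight $w_i$ can be absorbed by multiplying $v_i$ by $w_i^{1/p}$.

For submodular valuations, the case $p=1$ is settled. The factor $\frac e{e-1}$ is achievable with value queries \cite{Von08} and cannot be improved \cite{KLMM08,MSV08}. At the other end, Li and Vondr\'ak \cite{LV21} gave the first constant factor for NSW, namely $380$, and asked how far it can be reduced. It was lowered to $4+\epsilon$ in \cite{GHLVV23}. A constant factor for weighted NSW followed in \cite{FHLZ25}, and \cite{BFHLZ25} obtained $3.56+\epsilon$ for both versions. The factor $\frac e{e-1}$ is a lower bound for NSW too, and it is attained when the number of agents is constant \cite{GKK20}.

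Less is known between the two ends. Since $v_i^p$ is submodular, the algorithm of \cite{Von08} gives the factor $(\frac e{e-1})^{1/p}$. This exceeds the lower bound for every $p<1$, and it is unbounded as $p\to0$. There are also $O(n)$-approximations for all $p\le 1$ \cite{BBKS20,CGM21}. A basic question behind all this work is whether aversion to inequality necessarily makes submodular allocation harder to approximate.

\paragraph{Our results and techniques.}
We show that it does not.

\begin{theorem}[Main Result]\label{thm:main}
For every $p\in[0.98,1]$ and $\epsilon>0$, there is a randomized $(\frac e{e-1}+\epsilon)$-approximation algorithm for $p$-Mean Welfare with monotone submodular valuations. It uses value queries and runs in time $\mathrm{poly}(m,n,1/\epsilon)$. No constant factor below $\frac e{e-1}$ is achievable unless $NP\subseteq BPP$.
\end{theorem}

To our knowledge, this is the first tight constant for any $p<1$ with arbitrary submodular valuations and any number of agents. Our framework also gives a constant factor on the entire interval, through a short adaptation of the rounding of \cite{FHLZ25,BFHLZ25}.

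\begin{theorem}\label{thm:all}
For every $p\in(0,1]$ and $\epsilon>0$, the same problem has a randomized $(5.4+\epsilon)$-approximation algorithm running in time $\mathrm{poly}(m,n,1/\epsilon,1/p)$.
\end{theorem}

These results fall short of determining the optimal factor for NSW, and they do not improve the known factor for NSW itself. The interval in Theorem~\ref{thm:main} is narrow. Its significance is that the threshold does not move at all when $p$ drops below $1$.

The difficulty is that the factor $1-1/e$ is already lost in the \emph{expected} value of each bundle. A strictly concave objective then charges extra for the variance of the rounding. Concentration bounds, as used in \cite{LV21,FHLZ25,BFHLZ25}, limit this charge but cannot remove it.

We turn the variance into a gain. Items are allocated in two rounds, and an agent who was unlucky in the first round gets a larger share of the second. Such an agent has more to gain from additional items, so this raises her expected value. The gain is proportional to the same sum of squared marginal values that controls the variance. The main issue is that shares in the second round now depend on the luck of other agents, and they can fluctuate together across many items. We prove that these fluctuations cost nothing.

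The closest earlier ideas are the following. The Poisson-clock analysis of $1-1/e$ is from \cite{CCPV07}. A second random draw is used to beat $1-1/e$ with demand queries in \cite{FV10,WL26}; those algorithms sample bundles from the configuration LP, which value queries cannot solve. The slack between $y$ and $1-e^{-y}$ is exploited in \cite{FNS11}. Our decoupling step replaces one coordinate at a time, as in \cite{QS22}, and our outer loop follows the round-or-cut method \cite{CFLP00}.

\section{Preliminaries}

\paragraph{Notation.}
Let $\cA$ be the set of agents and $\cG$ the set of items. Valuations are monotone and submodular, with $v_i(\emptyset)=0$. We write $f(T\mid S)=f(S\cup T)-f(S)$, $x_+=\max\{x,0\}$, and $\gamma=1-1/e$. The indicator vector of $O$ is $\one_O$. A \emph{fractional allocation} is a vector $\by\ge0$ with $\sum_i y_{ij}\le1$ for every item $j$.

We scale all valuations by one factor so that $\max_i v_i(\cG)=1$. Let $\OPT$ be the maximum of $\sum_i v_i(S_i)^p$, so that $1\le\OPT\le n$. We describe the algorithms in real arithmetic; polynomially many bits of precision suffice.

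\paragraph{Submodular Functions.}
A nondecreasing concave function of a monotone submodular function is monotone submodular. Every monotone submodular $f$ satisfies
\begin{equation}\label{eq:sub}
f(S)+\sum_{j\in O}f(j\mid S)\ge f(O)\qquad\text{for all }S,O\subseteq\cG.
\end{equation}
The \emph{multilinear extension} of $f$ at $\bx$ is the expected value of a set that contains each $j$ independently with probability $x_j$. Its partial derivatives are nonincreasing in $\bx$, and it is convex along each direction $\one_j-\one_l$ \cite{CCPV07}.

\paragraph{Probabilistic Tools.}
Let $R$ be a random set with independent coordinates. By Harris's inequality \cite{Har60}, a nonincreasing function of $R$ and a nondecreasing function of $R$ have nonpositive covariance. If $f$ is monotone submodular, $f(\emptyset)=0$, and all marginal values are at most $1$, then \cite{BLM00,Von10}
\begin{equation}\label{eq:mgf}
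\E\big[z^{f(R)}\big]\le e^{-(1-z)\E f(R)}\qquad\text{for }0<z\le1.
\end{equation}

\section{Our algorithm and analysis}

Algorithm~\ref{alg} shows the procedure for Theorem~\ref{thm:main}. It maintains a fractional allocation $\by$ and numbers $q_i$, where $q_i$ is the amount that agent $i$ is supposed to contribute to $\sum_i v_i(S_i)^p$. The parameter $P$ is a guess of $\OPT$, and $\delta>0$ is a small accuracy parameter.

\begin{algorithm}[htbp]
\caption{\bf $p$-Mean Welfare algorithm}\label{alg}
\begin{algorithmic}[1]
\State Choose any $(\by,\bq)$ with $\sum_i q_i\ge P$
\While{the certificate of some agent is violated at $(\by,\bq)$}
  \State Move $(\by,\bq)$ by a projection step
\EndWhile
\State Normalize each $v_i$ to a function $f_i$, using $q_i$
\State $(A_1,\dots,A_n):=\textbf{FirstRound}(\by)$
\State Return $(S_1,\dots,S_n):=\textbf{SecondRound}(\by,A_1,\dots,A_n)$
\end{algorithmic}
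\end{algorithm}

\paragraph{Phase I: Search with Certificates.}
The analysis of the rounding produces, for each agent, a linear inequality that every integral bundle satisfies. If the current point satisfies it too, the rounding serves that agent well. Otherwise the inequality lets us move closer to the optimum.

\paragraph{Phase II: Normalization.}
We replace the objective by a quadratic loss, which no longer depends on $p$.

\paragraph{Phase III: The First Round.}
About half of $\by$ is rounded independently. Each agent then computes her \emph{need}, which decreases with the value she received.

\paragraph{Phase IV: The Second Round.}
The remaining items are assigned at random, with preference for agents of greater need. The variance of this round costs less than the gain established in Phase~III.

\subsection{Phase I: Search with Certificates}

Consider a fractional allocation $\by$ and a vector $\bq\in[0,1]^{\cA}$. Call agent $i$ \emph{active} if $q_i\ge\delta/n$.

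\begin{definition}
Let $0<c\le 1$. A \emph{certified $c$-rounding} of $(\by,\bq)$ consists of a random allocation $(S_i)$ and, for each active agent $i$, an affine function $L_i:\RR^{\cG}\to\RR$ and a number $\lambda_i\ge0$ such that
\begin{align}
L_i(\one_O)&\ge\lambda_i\Big(\frac{v_i(O)^p}{q_i}-1\Big)\qquad\text{for all }O\subseteq\cG,\label{eq:C1}\\
\E[v_i(S_i)^p]&\ge q_i\big(c^p+L_i(\by_i)-\delta\big).\label{eq:C2}
\end{align}
It is \emph{efficient} if the allocation can be sampled in polynomial time, and $\lambda_i$ and the coefficients of $L_i$ are polynomially bounded and can be estimated in polynomial time to any inverse-polynomial accuracy. Polynomials here are in $m,n,1/\delta$, and estimates hold with high probability.
\end{definition}

\begin{lemma}\label{lem:search}
Suppose that we can construct an efficient certified $c$-rounding of every $(\by,\bq)$. Then in polynomial time we can find, with high probability, an allocation with $\sum_i v_i(S_i)^p\ge(c^p-7\delta)\OPT$.
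\end{lemma}

\begin{proof}
We may assume that $c^p\ge 7\delta$. By trying all multiples of $\delta$, we may also assume that $\OPT-\delta\le P\le\OPT$. Let $\cK$ be the polytope of pairs $(\by,\bq)$ with $\sum_i q_i\ge P$. An optimal allocation $(O_i)$ defines a point $\bx^*\in\cK$, with $\by^*_i=\one_{O_i}$ and $q^*_i=v_i(O_i)^p$.

At the current point $\bx=(\by,\bq)\in\cK$, define for each active agent the affine function
$$H_i(\by',\bq')=L_i(\by'_i)-\lambda_i(q'_i/q_i-1).$$
Then $H_i(\bx)=L_i(\by_i)$, and $H_i(\bx^*)\ge0$ by \eqref{eq:C1}. Compute an affine estimate $\widetilde H_i$ that is within $\delta$ of $H_i$ on $\cK$.

If $\widetilde H_i(\bx)<-2\delta$ for some $i$, project $\bx$ onto the halfspace $\{\widetilde H_i\ge-\delta\}$ and then onto $\cK$. Both sets contain $\bx^*$, so $\|\bx-\bx^*\|^2$ decreases by at least $\delta^2/\|\nabla\widetilde H_i\|^2$. This can happen only polynomially many times. (A guess $P$ that exceeds this number of steps is abandoned.)

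At termination, $L_i(\by_i)\ge-3\delta$ for every active agent. The inactive agents have total $q_i$ at most $\delta$. Hence \eqref{eq:C2} gives
$$\E\sum_i v_i(S_i)^p\ge(c^p-4\delta)(\OPT-2\delta)\ge(c^p-6\delta)\OPT.$$
The sum never exceeds $\OPT$, so it is at least $(c^p-7\delta)\OPT$ with probability at least $\delta$. We return the best of polynomially many samples.
\end{proof}

\subsection{Phase II: Normalization}

Through Section~\ref{sec:end}, assume that $0.98\le p\le1$. Define
$$ g(x)=\begin{cases}x&0\le x\le1,\\ 1+(x^p-1)/p&x\ge1,\end{cases}
\qquad\qquad \omega(x)=x+\kappa x_+^2,\quad \kappa=\frac1{30}.$$
The function $g$ is increasing and concave. The loss function $\omega$ is increasing and convex, and $\omega'$ is $2\kappa$-Lipschitz. For an active agent, let
$$f_i(S)=g\big(v_i(S)/q_i^{1/p}\big).$$
For an inactive agent, let $f_i=0$. Each $f_i$ is monotone submodular with values in $[0,3n/\delta]$. We call $D_i(S)=1-f_i(S)$ the \emph{deficit} of $S$. It may be negative.

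\begin{lemma}\label{lem:norm}
Let $c_0=p\gamma^{p-1}/\omega'(1/e)$. Then $c_0\le p$, and for all $x\ge0$,
$$ g(x)-1\ge\frac{x^p-1}{p},\qquad x^p\ge\gamma^p-c_0\big(\omega(1-g(x))-\omega(1/e)\big).$$
\end{lemma}

\begin{proof}
We have $\gamma^{p-1}<1.01<\omega'(1/e)$, so $c_0\le p$. The first inequality is an equality for $x\ge1$, and it follows from concavity of $x^p$ for $x\le1$.

For $z>0$, convexity gives $z^{p-1}\ge1-(1-p)(z-1)$. Multiplying by $z$ and setting $z=x/\gamma$, we obtain
$$x^p\ge\gamma^p+p\gamma^{p-1}(x-\gamma)-(1-p)\gamma^{p-2}(x-\gamma)^2,$$
which also holds at $x=0$. For $x\le1$,
$$\omega(1-x)-\omega(1/e)=-\omega'(1/e)(x-\gamma)+\kappa(x-\gamma)^2.$$
So the second inequality holds on $[0,1]$ provided that $c_0\kappa\ge(1-p)\gamma^{p-2}$. This is true because
$$\frac{\kappa}{1+2\kappa/e}>0.0325>\frac{1-p}{p\gamma}.$$
For $x\ge1$, both sides of the second inequality are affine in $g(x)$. The left side has slope $p$ and the right side has slope $c_0\le p$.
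\end{proof}

It remains to achieve expected loss $\omega(1/e)$, which is the loss of a \emph{deterministic} deficit of $1/e$.

\subsection{Phase III: The First Round}

Set $a=e^{-1/2}$ and $s_0=\frac12-\frac a3$.

\paragraph{FirstRound($\by$)}
\begin{enumerate}
\item Independently for each item $j$, give $j$ to agent $k$ with probability $\pi_{kj}=1-e^{-y_{kj}/2}$. With the remaining probability, which is at least $\frac12$, the item stays \emph{free}.
\item Return the resulting bundles $(A_k)_{k\in\cA}$.
\end{enumerate}

Before running this procedure, we use independent samples to fix numbers $\mu_k$ with
$$\E[D_k(A_k)_+]\le\mu_k\le\E[D_k(A_k)_+]+\delta.$$
Let $\theta_k=a/\max\{a,\mu_k\}$. The \emph{need} of agent $k$ when she holds $S$ is
$$ s_k(S)=s_0+\tfrac13\theta_kD_k(S)_+ .$$
It is nonincreasing in $S$, and
\begin{equation}\label{eq:need}
0.297\le s_k(S)\le0.632,\qquad \E[s_k(A_k)]\le\tfrac12.
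\end{equation}

Fix an agent $i$, and drop her index from $f,D,A,\by,\pi,\mu,\theta$. Write
$$ d=D(A)_+,\qquad s=s_i(A),\qquad \widehat D=D(A)-d(1-e^{-s}).$$
We think of $\widehat D$ as the deficit that the second round should leave. To measure variance, define for $x\in\RR$ and $\ell\ge0$
$$\psi(x,\ell)=(x-\ell)_+^2-x_+^2+2x_+\ell=2\int_0^\ell\min\{z,x_+\}\,dz,
\qquad B(S)=\sum_j y_j\,\psi\big(D(S),f(j\mid S)\big).$$
The function $\psi$ is nonnegative and nondecreasing in both arguments, and it equals $\ell^2$ when $\ell\le x$. By submodularity, $B(S)$ is nonincreasing in $S$.

Call an affine function $L$ \emph{valid with multiplier} $\lambda\ge0$ if
$$L(\one_O)\ge\lambda\,(f(O)-1)\qquad\text{for every }O\subseteq\cG.$$
For intuition, a valid $L$ has $L(\by)\ge0$ whenever $\by$ is the marginal vector of a random bundle of expected value at least $1$. The last term in the next lemma is the gain from adapting the need.

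\begin{lemma}\label{lem:first}
There is a valid function $L^{(1)}$ such that
$$\E\,\omega(\widehat D)\le\omega(1/e)+\delta-L^{(1)}(\by)-\frac{\gamma}{16}\,\E B(A).$$
\end{lemma}

\begin{proof}
We first bound $\omega(\widehat D)$ using a \emph{concave} function of $D(A)$. For $x\in[0,1]$, let $z(x)=xe^{-s_0-x/3}$ and $\Gamma(x)=\omega(z(x))$. Then
\begin{align*}
z''(x)&=-\tfrac13\big(2-\tfrac x3\big)e^{-s_0-x/3}\le-0.295,\\
(z^2)''(x)&=\big(2-\tfrac{8x}3+\tfrac{4x^2}9\big)e^{-2s_0-2x/3}\le1.11.
\end{align*}
Thus $\Gamma''\le-\frac14$. Also $\Gamma(a)=\omega(1/e)$ and $\Gamma'(a)=\omega'(1/e)\,a(1-\frac a3)\in(0.49,0.50)$.

For $s'\ge s_0$, the derivative of $\omega(de^{-s'})$ in $s'$ has absolute value at most $1$. Therefore
$$\omega(\widehat D)=\omega(de^{-s})+\min\{D(A),0\}\le\Gamma(d)+\tfrac13(1-\theta)d+\min\{D(A),0\}.$$
Let $\chi=\frac13$ if $\mu>a$, and $\chi=0$ otherwise. Then
$$\tfrac13(1-\theta)\E d\le\tfrac13(\mu-a)_+\le\chi(\E d-a)+\delta.$$
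Define
$$J(x)=\beta x-\tfrac18x_+^2,\qquad \beta=\Gamma'(a)+\chi+\tfrac a4\in(0.64,0.99).$$
Taylor's theorem at $a$ gives $\Gamma(d)+\chi(d-a)\le\omega(1/e)+J(d)-J(a)$. Since $\beta\le1$, we also have $J(d)+\min\{D(A),0\}\le J(D(A))$. Together,
\begin{equation}\label{eq:J}
\E\,\omega(\widehat D)\le\omega(1/e)+\delta+\E J(D(A))-J(a).
\end{equation}

Next, give each item $j$ an independent Poisson clock of rate $y_j$. Let $A^t$ be the set of items whose clock rings by time $t$, so that $A^{1/2}$ has the law of $A$. Put $b_t=e^{t-1/2}$ and $Y_t=b_tD(A^t)$. Then $Y_0=a$ and $Y_{1/2}=D(A^{1/2})$. For $\ell\ge0$,
$$J(Y_t-b_t\ell)-J(Y_t)=-b_tJ'(Y_t)\ell-\tfrac18b_t^2\,\psi(D(A^t),\ell).$$
Adding the contributions of the clocks and of the change in $b_t$, we get
\begin{equation}\label{eq:drift}
\frac{d}{dt}\E J(Y_t)=-\E\Big[b_tJ'(Y_t)\Big(\sum_jy_jf(j\mid A^t)-D(A^t)\Big)\Big]-\frac{b_t^2}8\,\E B(A^t).
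\end{equation}
Define
$$L^{(1)}(\bz)=\int_0^{1/2}\E\Big[b_tJ'(Y_t)\Big(\sum_jz_jf(j\mid A^t)-D(A^t)\Big)\Big]dt.$$
As $Y_t\le1$, we have $J'(Y_t)>0$. By \eqref{eq:sub}, $L^{(1)}$ is valid with multiplier $\lambda^{(1)}=\int_0^{1/2}\E[b_tJ'(Y_t)]\,dt$.

Finally, $B(A^t)\ge B(A^{1/2})$ and $\int_0^{1/2}b_t^2\,dt=\gamma/2$. Integrating \eqref{eq:drift} and substituting into \eqref{eq:J} proves the lemma.
\end{proof}

\subsection{Phase IV: The Second Round}

\paragraph{SecondRound($\by,A_1,\dots,A_n$)}
\begin{enumerate}
\item For every agent $k$ and item $j$, let
$\sigma_{kj}=s_0+(1-\pi_{kj})\big(s_k(A_k\setminus\{j\})-s_0\big)$.
\item Independently, give each free item $j$ to agent $k$ with probability $y_{kj}\sigma_{kj}/\sum_l y_{lj}\sigma_{lj}$. If the denominator is zero, leave $j$ unassigned.
\item Return the bundles $S_k$ accumulated over both rounds.
\end{enumerate}

The factor $1-\pi_{kj}$ corrects a bias: if $j$ is free, then agent $k$ missed it, which raises her need. For our fixed agent $i$, the excess competition on item $j$ is
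$$\xi_j=\sum_{k\ne i}y_{kj}(2\sigma_{kj}-1).$$
By \eqref{eq:need}, $-0.41\le\xi_j\le0.27$. The variables $\xi_j$ may be strongly correlated with each other. We will need only the following first-moment bound.

\begin{lemma}\label{lem:comp}
If $h$ is a nonnegative nonincreasing set function, then $\E[h(A)\,\xi_j]\le0$ for every item $j$.
\end{lemma}

\begin{proof}
Since items are assigned independently and $s_k\ge s_0$,
$$(1-\pi_{kj})\,\E[s_k(A_k\setminus\{j\})-s_0]=\E\big[(s_k(A_k)-s_0)\one[j\notin A_k]\big]\le\tfrac12-s_0.$$
Hence $\E\sigma_{kj}\le\frac12$ and $\E\xi_j\le0$.

Given $A$, the other bundles can be generated as follows. Draw the outcome of every item conditioned on its not going to $i$, and then delete the items of $A$. Enlarging $A$ shrinks these bundles and increases the needs of their owners. So $\E[\xi_j\mid A]$ is nondecreasing in $A$, and Harris's inequality finishes the proof.
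\end{proof}

We now compare the second round with independent sampling. Define times $t_j$ by
\begin{equation}\label{eq:t}
e^{-t_j}=e^{-s}\Big(1+s\xi_j-\frac{s\xi_j^2}{10}\Big).
\end{equation}
The right side is at most $e^{-s}(1+s)\le1$. It is at least $e^{-0.632}(1-0.632\cdot0.427)>1/e$. Thus $0\le t_j\le1$. Moreover, $1-\frac1{1+\xi}\le\ln(1+\xi)$ and Taylor's theorem give
$$e^{s-s/(1+\xi_j)}\le(1+\xi_j)^s\le1+s\xi_j-\frac{s(1-s)}{2\cdot1.27^2}\,\xi_j^2\le1+s\xi_j-\frac{s\xi_j^2}{10}.$$
Consequently,
\begin{equation}\label{eq:tbound}
t_j\le\frac{s}{1+\xi_j}.
\end{equation}
Given $A$ and $\xi=(\xi_j)$, let $R$ contain each item $j$ independently with probability $1-e^{-y_jt_j}$.

\begin{lemma}\label{lem:dec}
$\E\,\omega(D(S_i))\le\E\,\omega(D(A\cup R))$.
\end{lemma}

\begin{proof}
Condition on $A$. Let $F$ be the multilinear extension of the monotone submodular function $T\mapsto-\omega(D(A\cup T))$ on $\cG\setminus A$. For $j\notin A$, let $X_j$ be the first-round owner of $j$, with $X_j=0$ if $j$ is free. These variables are independent.

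Let $h_j(X)=y_j\sigma_{ij}/\sum_ky_{kj}\sigma_{kj}$, with $h_j=0$ if $y_j=0$. This function does not depend on $X_j$. It cannot decrease when another coordinate changes from $0$ to an agent, because that agent's need cannot increase. Define
$$\Phi(x,x')=F\big((\one[x_j=0]\,h_j(x'))_{j\notin A}\big).$$
The conditional expectation of $-\omega(D(S_i))$ is $\E\,\Phi(X,X)$.

We claim that $\E\,\Phi(X,X)\ge\E\,\Phi(X,X')$, where $X'$ is an independent copy of $X$. Replace the coordinates of the second argument one at a time. At coordinate $l$, fix all other coordinates of both arguments. By multilinearity,
$$\Phi=\Phi_0(x'_l)+\one[x_l=0]\,\Phi_1(x'_l),\qquad\text{where }\Phi_1=h_l\cdot\partial_lF.$$
The other arguments of $F$ are smallest when $x'_l=0$, so $\Phi_1$ is largest there. The replacement therefore lowers the expectation by $\mathrm{Cov}(\one[X_l=0],\Phi_1(X_l))\ge0$. This proves the claim.

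Now fix $X'$, compute $\xi$ from it, and average over $X$. Note that $(A,\xi)$ still has its original joint law. The average is the value of $F$ at the point with coordinates $\Pr[X_j=0]\,h_j(X')$. We have
$$\Pr[X_j=0]\ge\frac1{2(1-\pi_j)},\qquad (1-\pi_j)s\le\sigma_{ij}\le s,\qquad \sum_{k\ne i}y_{kj}\sigma_{kj}\le\frac{1+\xi_j-y_j}2.$$
Hence
$$\Pr[X_j=0]\,h_j(X')\ge\frac{y_js}{1+\xi_j+y_j(2s-1)}\ge\frac{y_js}{1+\xi_j+y_js/2}\ge1-e^{-y_js/(1+\xi_j)}.$$
The second inequality uses $s\le\frac23$, and the third uses $\frac{x}{1+x/2}\ge1-e^{-x}$ for $x\ge0$. The lemma follows from \eqref{eq:tbound} and the monotonicity of $F$.
\end{proof}

Let $\overline D=\E[D(A\cup R)\mid A,\xi]$. We separate the variance of $D(A\cup R)$ from its conditional mean.

\begin{lemma}\label{lem:var}
$\E\,\omega(D(A\cup R))\le\E\,\omega(\overline D)+\kappa\,\E B(A)$.
\end{lemma}

\begin{proof}
Fix $A,\xi$ and reveal $R$ one item at a time. When $j$ is revealed, the conditional expectation of $D(A\cup R)$ moves to some value $x$ if $j\notin R$, and to $x-\ell$ if $j\in R$. Here $x\le D(A)$ and $0\le\ell\le f(j\mid A)$. The second case has probability $r\le y_jt_j\le y_j$, and the previous value was $x-r\ell$. Since $\omega(x-r\ell)\ge\omega(x)-r\ell\,\omega'(x)$, this step increases the expectation of $\omega$ by at most
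$$r\big(\omega(x-\ell)-\omega(x)+\ell\,\omega'(x)\big)=\kappa r\,\psi(x,\ell)\le\kappa y_j\,\psi\big(D(A),f(j\mid A)\big).$$
Summing over $j$ proves the lemma.
\end{proof}

The next lemma shows that the fluctuations of the competition cause no loss.

\begin{lemma}\label{lem:second}
There is a valid function $L^{(2)}$ such that $\E\,\omega(\overline D)\le\E\,\omega(\widehat D)-L^{(2)}(\by)$.
\end{lemma}

\begin{proof}
First fix $A$ and $\xi$. We generate $R$ by running Poisson clocks \emph{backwards}, so that they start at different times and finish together. Give item $j$ a Poisson process of rate $y_j$ on $[0,t_j]$, and let $R^t$ be the set of items with a point after time $t$. Then $R^1=\emptyset$, and $R^0$ has the law of $R$. Define the affine function
$$G(\bz)=\int_0^1e^{-t}\,\E\Big[f(R^t\mid A)+\sum_{j:\,t_j>t}z_jf(j\mid A\cup R^t)\ \Big|\ A,\xi\Big]dt.$$
At $\bz=\by$, the integrand equals $-\frac d{dt}\big(e^{-t}\,\E[f(R^t\mid A)\mid A,\xi]\big)$. Therefore
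\begin{equation}\label{eq:Gy}
G(\by)=D(A)-\overline D.
\end{equation}

Consider a set $O$ with a fixed order. For $j\in O$, let $w_j$ be the marginal value of $j$ given $A$ and the earlier items of $O$. Each $w_j$ is nonnegative and nonincreasing in $A$. Also $\sum_{j\in T}w_j\le f(T\mid A)$ for $T\subseteq O$, with equality for $T=O$. Applying \eqref{eq:sub} to $f(\cdot\mid A)$ and the set $\{j\in O:t_j>t\}$, and integrating, we get
\begin{equation}\label{eq:GO}
G(\one_O)\ge\sum_{j\in O}w_j(1-e^{-t_j}).
\end{equation}

Let $\rho=\omega'(\overline D)$, $\rho_0=\omega'(\widehat D)$ and $\Delta=\rho-\rho_0$. Both $\rho$ and $\rho_0$ lie in $[1,1+2\kappa]$. Since $\omega$ is convex and $\omega'$ is $2\kappa$-Lipschitz,
$$\omega(\widehat D)\ge\omega(\overline D)+\rho\,(\widehat D-\overline D)+\frac{\Delta^2}{4\kappa}.$$
By \eqref{eq:Gy}, $\widehat D-\overline D=G(\by)-d(1-e^{-s})$. So the inequality in the lemma holds for
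$$L^{(2)}(\bz)=\E\Big[\rho\big(G(\bz)-d(1-e^{-s})\big)+\frac{\Delta^2}{4\kappa}\Big].$$

It remains to prove validity. Since $\rho\ge1$, completing the square gives $-\Delta\xi_j+\rho\xi_j^2/10\ge-\frac52\Delta^2$. Also $\frac52se^{-s}\le1$. Hence \eqref{eq:t} implies
$$\rho(1-e^{-t_j})\ge C-\rho_0se^{-s}\xi_j,\qquad\text{where } C=\rho(1-e^{-s})-\Delta^2.$$
Note that $C>0$, because $s\ge0.297$ and $|\Delta|\le2\kappa$.

Both $se^{-s}$ and $\rho_0=1+2\kappa de^{-s}$ are nondecreasing functions of $d\in[0,1]$. So $\rho_0se^{-s}w_j$ is nonnegative and nonincreasing in $A$, and Lemma~\ref{lem:comp} gives $\E[\rho_0se^{-s}w_j\xi_j]\le0$. With \eqref{eq:GO}, this yields
$$\E[\rho\,G(\one_O)]\ge\E[C\,f(O\mid A)].$$
Finally, $f(O\mid A)\ge d+\one[d>0]\,(f(O)-1)$, by considering $d>0$ and $d=0$ separately. Thus
$$L^{(2)}(\one_O)\ge\E\big[C\,\one[d>0]\big]\,(f(O)-1)+\E\Big[\Big(\frac1{4\kappa}-d\Big)\Delta^2\Big].$$
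The last term is nonnegative, so $L^{(2)}$ is valid with multiplier $\lambda^{(2)}=\E[C\,\one[d>0]]$.
\end{proof}

\subsection{Conclusion of the analysis}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\gamma/16>0.039>\kappa$. So the gain in Lemma~\ref{lem:first} pays for the variance in Lemma~\ref{lem:var}. Together with Lemmas~\ref{lem:dec} and~\ref{lem:second}, this gives
$$\E\,\omega(D_i(S_i))\le\omega(1/e)+\delta-L^{(1)}(\by_i)-L^{(2)}(\by_i).$$
Set $L_i=c_0(L^{(1)}+L^{(2)})$ and $\lambda_i=c_0(\lambda^{(1)}+\lambda^{(2)})/p$. The two inequalities of Lemma~\ref{lem:norm}, applied to $x=v_i(\cdot)/q_i^{1/p}$, give \eqref{eq:C1} and \eqref{eq:C2} with $c=\gamma$.

This certified rounding is efficient. Each coefficient and multiplier is the expectation of a quantity bounded by $O(n/\delta)$, and the underlying sets and times can be sampled directly. The inner expectation $\overline D$ enters only through the Lipschitz function $\omega'$, so it can be estimated by a second level of sampling.

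By Lemma~\ref{lem:search}, we find an allocation whose $p$-mean is at least $(\gamma^p-7\delta)^{1/p}$ times the optimum. Choosing $\delta$ to be a small multiple of $\epsilon$ gives the claimed factor.

For the lower bound we use the reduction of \cite{KLMM08}, as \cite{GKK20} does for NSW. It shows that for every $\epsilon>0$, it is NP-hard to distinguish submodular instances in which all agents can simultaneously receive value $1$ from those in which every allocation has average value at most $\gamma+\epsilon$. Since $M_p\le M_1$, the same gap applies to $M_p$.
\end{proof}

\subsection{All positive exponents}

For Theorem~\ref{thm:all}, we keep Phase~I and use the rounding of \cite{FHLZ25}, with items marked in order of value as in \cite{BFHLZ25}. We include the short proof of its guarantee.

\begin{lemma}[\cite{FHLZ25}]\label{lem:marked}
Let $\by$ be a fractional allocation, and let $0\le\bx\le\by$ satisfy $\sum_jx_{ij}=1$ for all $i$. In polynomial time one can sample an allocation in which agent $i$ receives an item $j_i$ and a set $R_i$ with the following properties. First, $\Pr[j_i=j]=x_{ij}$. Second, for every submodular function, its expected value on $R_i$ is at least its multilinear extension at $\by_i-\bx_i$.
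\end{lemma}

\begin{proof}
Join agent $i$ to item $j$ by an edge of weight $x_{ij}$. Attach to item $j$ a pendant edge of weight $y_{ij}-x_{ij}$ for each $i$, and one more for its unused capacity. All agents and items now have weighted degree $1$. While fractional edges remain, they contain a cycle or a path between two pendant vertices. Add and subtract weight alternately along it, in a random direction with mean zero, until an edge becomes integral. Each step changes no pendant edge, or changes two by opposite amounts. So the marginals are preserved, and by convexity the expected multilinear extension does not decrease.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
We construct an efficient certified $c$-rounding with $c=1/5.4$. Give each agent a full unit of a private dummy item of value zero. Fix an active agent and drop her index; the same marking is used for inactive agents.

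Let $r$ be the largest number such that the items with $v(j)\ge r$ have total mass at least $1$. Set $\eta_j=1$ if $v(j)>r$, and $\eta_j=0$ if $v(j)<r$. Give the remaining items a common value $\eta_j\in[0,1]$ such that $\sum_j\eta_jy_j=1$. Apply Lemma~\ref{lem:marked} with $x_j=\eta_jy_j$, and let $S=R\cup\{j^*\}$ be the resulting bundle.

It suffices to find an affine function $Q$ such that
\begin{equation}\label{eq:Q}
Q(\one_O)\ge v(O)^p\ \text{ for all }O,\qquad \E[v(S)^p]\ge c^pQ(\by).
\end{equation}
Then $L=c^p(Q/q-1)$ and $\lambda=c^p$ satisfy \eqref{eq:C1} and \eqref{eq:C2}. If $r=0$, take $Q(\bz)=\sum_jz_jv(j)^p$. From now on, assume that $r>0$.

Let $T^t$ contain each item independently with probability $1-e^{-t(1-\eta_j)y_j}$, and let $W=\E\,v(T^1)$. These sets contain only items of value at most $r$. By sampling, find $W'\in[W-r/1000,W]$. Put
$$h=\max\{r,W'\},\qquad K=(1+1.001/\gamma)\,h.$$
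With sums ranging over the real items, define
\begin{align*}
Y(\bz)&=h\sum_j\eta_jz_j+\frac1\gamma\int_0^1e^{t-1}\,\E\Big[v(T^t)+\sum_j(1-\eta_j)z_j\,v(j\mid T^t)\Big]dt,\\
Q(\bz)&=\sum_jz_j\big(v(j)^p-h^p\big)_++K^p\Big(1-p+p\,\frac{Y(\bz)}K\Big).
\end{align*}

For every item $j$ and set $T$, we have $v(j\mid T)\le(v(j)-h)_++\eta_jh+(1-\eta_j)v(j\mid T)$. So \eqref{eq:sub} gives
$$v(O)\le Y(\one_O)+\sum_{j\in O}(v(j)-h)_+.$$
If some $j\in O$ has $v(j)>h$, then $Y(\one_O)\ge h$. Adding $v(j)-h$ to a number that is at least $h$ increases its $p$-th power by at most $v(j)^p-h^p$. Bounding $Y(\one_O)^p$ by the tangent at $K$ now proves the first part of \eqref{eq:Q}.

At $\bz=\by$, the integrand in $Y$ is $\frac d{dt}(e^{t-1}\E\,v(T^t))$. Hence $Y(\by)\le h+W/\gamma\le K$, and
$$Q(\by)\le\E\big(v(j^*)^p-h^p\big)_++K^p.$$
On the other hand, $v(j^*)\ge r$, so
$$v(S)^p\ge\big(v(j^*)^p-h^p\big)_++Z^p,\qquad\text{where } Z=\min\{h,\max\{r,v(R)\}\}.$$

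We claim that $\E\ln(h/Z)\le2/e$. This is trivial if $h=r$. Otherwise $h\le W$, and $(\ln x)_+\le x/e$ gives $\ln(h/Z)\le\frac2e\cdot\frac W{v(R)+r}$. The function $-1/(v+r)$ is monotone submodular. By Lemma~\ref{lem:marked} and \eqref{eq:mgf},
$$\E\frac r{v(R)+r}\le\E\frac r{v(T^1)+r}=\int_0^1\E\big[z^{v(T^1)/r}\big]dz\le\int_0^1e^{-(1-z)W/r}dz\le\frac rW.$$
This proves the claim. Jensen's inequality now gives $\E Z^p\ge(he^{-2/e})^p\ge(cK)^p$, since $(1+1.001/\gamma)e^{2/e}<5.4$. The second part of \eqref{eq:Q} follows.

The coefficients of $Q$ are expectations of polynomially bounded quantities, because $K\le3$ and $v(T^t)\le mr\le mK$. So the rounding is efficient. Lemma~\ref{lem:search}, with $\delta$ a small multiple of $\epsilon p$, completes the proof.
\end{proof}

\section{Conclusion}

We have shown that the approximation threshold for submodular $p$-Mean Welfare is exactly $\frac e{e-1}$ on an interval of exponents ending at $p=1$, and that it is bounded by an absolute constant for all $p\in(0,1]$.

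The first open problem is to find how far the interval extends. The number $0.98$ comes from comparing $\kappa$ with $\gamma/16$, and we have not optimized it. A much wider interval probably requires more than two rounds. Our decoupling argument does not directly allow this, since it uses the fact that an agent makes no further decisions once her need is fixed.

The main open problem is still the one raised in \cite{LV21}: the best factor for Nash Social Welfare. Our two-round procedure can leave an agent with nothing, which the geometric mean does not tolerate. One route to the factor $\frac e{e-1}$ would be to combine the gain from adaptive shares with a matching that protects every agent.

\end{document}
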